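\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\eps{\varepsilon}

\begin{document}

\title{The Boolean Model in High Dimensions:\\ Simplices Percolate First}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Poisson Boolean model in $\R^n$ whose grains are translates of a
convex body $K$ of unit volume. We prove that in every sufficiently large
dimension:
(i) the critical intensity for percolation is minimal if and only if $K$ is a
simplex;
(ii) at each positive intensity below this minimum, the mean cluster size is
maximal if and only if $K$ is a simplex;
(iii) the relative excess of the critical intensity of $K$ over that of a
simplex equals the deficit of $K$ in the Rogers--Shephard inequality, up to a
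factor $1+O(e^{-cn})$, however small the deficit is.
Statement (i) was known in the plane, by work of Jonasson and of Roy and
Tanemura. It settles in high dimensions a conjecture of Torquato and Jiao.
\end{abstract}

\section{Introduction}

In high dimensions, percolation in the Boolean model is governed to first order
by volumes. Penrose \cite{Pen} showed that for equal balls the critical mean
degree tends to $1$. Anantharam and Baccelli \cite{AB} computed the degree,
percolation and volume fraction thresholds for balls with random radii in the
Shannon regime. Gou\'er\'e and Lab\'ey \cite{GL} extended Penrose's theorem to
convex grains. For such grains the volume fraction depends only on the volume
of the grain, whereas percolation depends on its shape. This paper determines
the shape that percolates first.

In the plane, Jonasson \cite{Jon} proved that triangles minimize the critical
intensity among convex grains of given area. Roy and Tanemura \cite{RT} proved
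that they are the only minimizers, and that the tetrahedron is the best of the
regular polytopes in $\R^3$. Torquato and Jiao \cite{TJ} conjectured that
simplices are minimizers in every dimension. To our knowledge this was not known
in any dimension $n\ge3$.

Neither of the existing approaches decides the question. The planar proof finds,
for each $K$, a triangle $T$ of the same area with $K-K\subset T-T$. This
inclusion fails in $\R^3$: a tetrahedron of minimal width $1$ has volume at least
$1/3$, but the regular one, of volume $1/3$, keeps its minimal width when its
vertices are slightly truncated. The limit theorem of \cite{GL}, combined with
the Rogers--Shephard inequality \cite{RS}, shows that simplices are optimal up to
a factor $1+o(1)$. It cannot compare a simplex with the many bodies that lie
within that error.

The main contribution of this paper is a proof of the conjecture, with uniqueness
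and with the sharp size of the gap, in all large dimensions. It rests on
(a) an estimate of the response of the model to a change of shape, with an error
proportional to the change and valid up to the critical point, and
(b) a stability estimate for the Rogers--Shephard inequality that is linear in the
deficit and polynomial in the dimension.

\section{Setup}\label{s.setup}

A convex body is a compact convex subset of $\R^n$ with nonempty interior. We
write $|A|$ for volume and $\#A$ for cardinality. The letters $c$ and $C$ denote
positive absolute constants. Throughout, $n$ is assumed to exceed a suitable
absolute constant $n_0$.

Let $\Phi$ be a homogeneous Poisson process of intensity $\lambda$ in $\R^n$.
The Boolean model with grain $K$ is $\bigcup_{x\in\Phi}(x+K)$. The grains at $x$
and $y$ meet if and only if $x-y$ lies in the {\em difference body} $DK:=K-K$.
Accordingly, given a convex body $D=-D$, join two points when their difference
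lies in $D$. Let $\C$ be the cluster of the origin in $\Phi\cup\{0\}$, and put
\[
\chi(\lambda,D):=\EE[\#\C],\qquad \chi_K(\lambda):=\chi(\lambda,DK).
\]
By Slivnyak's theorem, $\chi_K$ is the mean size of the cluster of a typical
grain. Every such $D$ is the difference body of $D/2$. The {\em critical
intensity} $\lambda_c(K)\in(0,\infty)$ is the infimum of the $\lambda$ for which
$\PP(\#\C=\infty)>0$ when $D=DK$.

For an invertible linear map $A$ we have
$\chi_{AK}(\lambda)=\chi_K(|\det A|\lambda)$, and translating $K$ has no effect.
In particular, all simplices of a given volume behave alike.

The Rogers--Shephard inequality \cite{RS} states that the {\em deficit}
\[
\eps(K):=\binom{2n}{n}\frac{|K|}{|DK|}-1
\]
is nonnegative, and vanishes if and only if $K$ is a simplex. We also use the
Brunn--Minkowski inequality, the inclusion $-K\subset nK$ for a body with
centroid $0$ (see \cite{Sch}), the multivariate Mecke formula \cite{LP}, and the
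following three results.
\begin{itemize}
\item {\em Sharpness} \cite[Theorem 3.1]{Zie}: $\chi_K(\lambda)<\infty$ if and
only if $\lambda<\lambda_c(K)$. By monotone convergence,
$\chi_K(\lambda)\to\infty$ as $\lambda\uparrow\lambda_c(K)$. We set
$1/\infty:=0$.
\item {\em The BK inequality} for marked Poisson processes \cite{vdB}: the
probability that several prescribed connections are realized through pairwise
disjoint sets of Poisson points is at most the product of their probabilities.
(One passes from bounded windows to $\R^n$ by monotone limits.)
\item {\em Beckner's inequality} \cite{Bec}: with
$\hat f(k):=\int e^{-2\pi i k\cdot x}f(x)\,dx$,
\begin{equation}\label{eq:beckner}
\int|\hat f|^3\le\kappa_n\|f\|_{3/2}^3,\qquad \kappa_n:=(3/4)^{n/2}.
\end{equation}
\end{itemize}

Section \ref{s.results} states the main theorem and the three estimates behind it.
Section \ref{s.proofs} proves them in the same order. Section \ref{s.concl}
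relates the result to the thresholds of the Shannon regime and lists what is left
open.

\section{Results}\label{s.results}

\subsection{The Extremal Grain}

A typical grain meets $\lambda|DK|$ others on average. If clusters were
Galton--Watson trees, we would have $1/\chi_K(\lambda)=1-\lambda|DK|$ and
$\lambda_c(K)=1/|DK|$, and simplices would be extremal by the Rogers--Shephard
inequality. Both formulas are inexact, with errors that can be far larger than
$\eps(K)$. The next theorem says that the errors for $K$ and for a simplex
cancel, up to a small multiple of $\eps(K)$.

\begin{thm}\label{thm:main}
There are absolute constants $n_0$ and $c>0$ with the following property. Let
$n\ge n_0$, let $K\subset\R^n$ be a convex body, and let $\Sigma$ be a simplex of
the same volume. Then
\begin{equation}\label{eq:main1}
(1-e^{-cn})\,\eps(K)\le\frac{\lambda_c(K)}{\lambda_c(\Sigma)}-1
\le(1+e^{-cn})\,\eps(K),
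\end{equation}
and for $0\le\lambda\le\lambda_c(\Sigma)$,
\begin{equation}\label{eq:main2}
\frac1{\chi_K(\lambda)}-\frac1{\chi_\Sigma(\lambda)}
\ge(1-e^{-cn})\,\lambda\,(|D\Sigma|-|DK|).
\end{equation}
In particular, if $K$ is not a simplex, then $\lambda_c(K)>\lambda_c(\Sigma)$,
and $\chi_K(\lambda)<\chi_\Sigma(\lambda)$ for $0<\lambda\le\lambda_c(\Sigma)$.
\end{thm}

When the deficit is small, we pass from $K$ to $\Sigma$ in two moves. We enlarge
$K$ to a simplex $T$, and we lower the intensity to pay for the added volume.
The next three subsections quantify the two moves and provide $T$.

\subsection{Dependence on the Intensity}

On a tree, $1/\chi$ decreases at unit rate as the mean degree increases. In the
Boolean model the rate is reduced by the chance that two clusters joined by a new
edge were already in contact. Aizenman and Newman \cite{AN} bound this chance by
the triangle diagram, which we show to be exponentially small for every grain.

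\begin{thm}\label{thm:int}
There is an absolute constant $C_0$ such that, with $\eta_n:=C_0\kappa_n$, for
every convex body $K$ and all $0\le\lambda\le\lambda'\le\lambda_c(K)$,
\begin{equation}\label{eq:int}
(1-\eta_n)(\lambda'-\lambda)|DK|\le
\frac1{\chi_K(\lambda)}-\frac1{\chi_K(\lambda')}\le(\lambda'-\lambda)|DK|.
\end{equation}
In particular $1\le\lambda_c(K)|DK|\le1/(1-\eta_n)$.
\end{thm}

Since $1/\chi_K$ vanishes beyond $\lambda_c(K)$, the upper bound in
eqn.~(\ref{eq:int}) holds for all $\lambda\le\lambda'$.

The triangle condition for high-dimensional random connection models was proved
by the lace expansion in \cite{HHLM}. We follow instead the scheme of
Duminil-Copin, Markar, Panis and Slade \cite{DMPS}, who combine a
finite-difference upper bound, a differential lower bound and a bootstrap on
$\mathbb{Z}^d$. We replace their random walk estimates by a short Fourier
argument, which is uniform in the grain and in the dimension.

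\subsection{Dependence on the Shape}

Enlarging the grain creates only edges with particular displacements $v$. Such
an edge is as useful as a typical one if its two ends have almost disjoint
neighborhoods, that is, if $DK$ and $DK+v$ barely overlap. This can fail, for
instance when $DK$ is a cube and $v$ is the center of a facet. It holds for all
the new edges when $DK$ nearly fills the difference body of a simplex.

\begin{thm}\label{thm:shape}
There is an absolute constant $c_1>0$ such that the following holds with
$\gamma_n:=e^{-c_1n}$. Let $K$ be a convex body contained in a simplex $T$, with
$|DT\setminus DK|<0.95^n|DT|$. Then for $0\le\lambda\le\lambda_c(T)$,
\[
(1-\gamma_n)\,\lambda\,|DT\setminus DK|\le
\frac1{\chi_K(\lambda)}-\frac1{\chi_T(\lambda)}\le\lambda\,|DT\setminus DK|.
\]
\end{thm}

\subsection{Grains with Small Deficit}

The two moves produce errors of order $(\eta_n+\gamma_n)(|T|/|K|-1+\eps(K))$. We
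therefore need a circumscribed simplex whose relative excess volume is at most
$e^{o(n)}\eps(K)$.

B\"or\"oczky \cite{Bor} bounded the Banach--Mazur distance from $K$ to a simplex
linearly in the deficit, with constant $n^{50n^2}$; see \cite{BGG} for an
improvement. That distance is too strong for our purpose, since truncating one
vertex of a simplex at a small relative depth $t$ creates a deficit of only
$4^{-n+o(n)}t$. In terms of volume, the constant is polynomial.

\begin{thm}\label{thm:stab}
If $\eps(K)\le n^{-60}$, then $K$ is contained in a simplex $T$ with
\[
|T|\le(1+n^{46}\eps(K))\,|K|.
\]
\end{thm}

The idea is the following. Write a boundary point of $DK$ as $a-b$ with
$a,b\in K$. If $K$ is a simplex, each facet contains $a$ or $b$. A small deficit
forces most supporting hyperplanes to have this property approximately, for most
pairs $(a,b)$. Carath\'eodory's theorem then selects $n+1$ of these hyperplanes
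that bound a simplex.

\section{Proofs}\label{s.proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We assume Theorems \ref{thm:int}--\ref{thm:stab}. Normalize $|K|=|\Sigma|=1$. We
may suppose that $\eps:=\eps(K)>0$. Put $d:=|DK|$,
$d_*:=|D\Sigma|=(1+\eps)d$ and $\lambda_*:=\lambda_c(\Sigma)$. We will find
$\zeta\ge0$ with $\zeta(1+\eps)\le e^{-cn}\eps$ such that
\begin{align}
\frac1{\chi_K(\lambda)}-\frac1{\chi_\Sigma(\lambda)}
&\ge\lambda(d_*-d)-\zeta\lambda d_*\qquad(0\le\lambda\le\lambda_*),\label{eq:A}\\
\lambda_c(K)\,d&\le(1+\zeta)\lambda_*d_*.\label{eq:B}
\end{align}
This suffices. Indeed $\zeta d_*\le e^{-cn}(d_*-d)$, so eqn.~(\ref{eq:A}) gives
eqn.~(\ref{eq:main2}). At $\lambda=\lambda_*$ the latter shows that
$\lambda_c(K)>\lambda_*$ and, with Theorem \ref{thm:int}, that
\[
d\,(\lambda_c(K)-\lambda_*)\ge1/\chi_K(\lambda_*)\ge(1-e^{-cn})\lambda_*\eps d.
\]
This is the lower bound in eqn.~(\ref{eq:main1}). The upper bound follows from
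eqn.~(\ref{eq:B}).

Suppose first that $\eps\ge0.9^n$. Theorem \ref{thm:int} gives
\[
\frac1{\chi_K(\lambda)}\ge1-\lambda d,\qquad
\frac1{\chi_\Sigma(\lambda)}\le1-(1-\eta_n)\lambda d_*,\qquad
\lambda_c(K)d\le\frac{\lambda_*d_*}{1-\eta_n}.
\]
So we can take $\zeta:=2\eta_n$, which is small enough because $\sqrt3/2<0.9$.

Suppose now that $\eps<0.9^n$, and let $T$ be given by Theorem \ref{thm:stab}.
Then $|DT|=|T|d_*$ and
\[
s:=\frac{|DT\setminus DK|}{|DT|}=1-\frac1{|T|(1+\eps)}\le2n^{46}\eps<0.95^n.
\]
For $\lambda\le\lambda_*$ put $\lambda_0:=\lambda/|T|$, so that
$\chi_T(\lambda_0)=\chi_\Sigma(\lambda)$ and $\lambda_0|DT|=\lambda d_*$. By
Theorems \ref{thm:int} and \ref{thm:shape},
\begin{align*}
\frac1{\chi_K(\lambda)}&\ge\frac1{\chi_K(\lambda_0)}-(\lambda-\lambda_0)d\\
&\ge\frac1{\chi_\Sigma(\lambda)}+(1-\gamma_n)\lambda_0(|DT|-d)-(\lambda-\lambda_0)d\\
&=\frac1{\chi_\Sigma(\lambda)}+\lambda(d_*-d)-\gamma_ns\lambda d_*.
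\end{align*}
The opposite bounds in the same two theorems, at
$\lambda_1:=\lambda_c(T)=\lambda_*/|T|\le\lambda_c(K)$, give
\[
(1-\eta_n)(\lambda_c(K)-\lambda_1)d\le1/\chi_K(\lambda_1)\le s\lambda_*d_*.
\]
Since $\lambda_1d=(1-s)\lambda_*d_*$, it follows that
$\lambda_c(K)d\le(1+2\eta_ns)\lambda_*d_*$. So we can take
$\zeta:=(\gamma_n+2\eta_n)s$. \qed

\subsection{Proof of Theorem \ref{thm:int}}

To a pair $(\lambda,D)$ with $\chi=\chi(\lambda,D)<\infty$ we associate two
symmetric measures and a function,
\[
J(dx):=\lambda1_D(x)\,dx,\qquad G:=\EE\sum_{z\in\C}\delta_z,\qquad
\nabla:=(G^{*3}-\delta_0)*1_D.
\]
The measure $G$ has mass $\chi$. By the Mecke formula,
$G=\delta_0+\lambda\PP(0\leftrightarrow x)\,dx$, where the connection is in
$\Phi\cup\{0,x\}$. All three objects increase with $\lambda$ and with $D$.

The first lemma adapts inequalities of \cite{AN,DMPS} to a simultaneous change of
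intensity and shape.

\begin{lem}\label{lem:two}
Let $\lambda\le\lambda_+$ and $D\subset D_+$, with
$\chi_+:=\chi(\lambda_+,D_+)<\infty$. Let $\nu:=J_+-J$, and let
$m:=\lambda_+|D_+|-\lambda|D|$ be its mass. Then
\begin{equation}\label{eq:up}
0\le G_+-G\le G*\nu*G_+,\qquad\mbox{and hence}\qquad
0\le\frac1\chi-\frac1{\chi_+}\le m.
\end{equation}
Moreover, if $\int\nabla_+\,d\nu\le\gamma m$ with $\gamma\le1$, then
\begin{equation}\label{eq:low}
\frac1\chi-\frac1{\chi_+}\ge(1-\gamma)m-o(m)
\end{equation}
as $m\to0$ with $(\lambda,D)$ fixed.
\end{lem}

\begin{proof}
Obtain $\Phi_+$ by adding to $\Phi$ an independent Poisson process of intensity
$\lambda_+-\lambda$. If $y\in\C_+\setminus\C$, take a self-avoiding path from $0$
to $y$ in the larger graph. Let $z\to w$ be its first step such that
$w\notin\Phi$ or $w-z\notin D$. Given $z$, such displacements $w-z$ have
intensity $\nu$. The point $z$ is joined to $0$ in the smaller graph, and $w$ is
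joined to $y$ in the larger one, through disjoint sets of points. The Mecke
formula and the BK inequality give eqn.~(\ref{eq:up}). The cases $z=0$ and $y=w$
correspond to the atoms of $G$ and $G_+$.

For the lower bound, condition on $\C$, and put $U:=\C+D$ and $U_+:=\C+D_+$. Then
$\Phi\setminus\C$ is a Poisson process of intensity $\lambda$ on the complement
of $U$. So the points of $\Phi_+\setminus\C$ in $U_+$ form a Poisson process,
independent of $\Phi\setminus U_+$, with intensity
$f:=\lambda_+1_{U_+}-\lambda1_U$. Identifying $\nu$ with its density, we have
$f(x)\le\sum_{z\in\C}\nu(x-z)$, with equality when just one $z\in\C$ satisfies
$x-z\in D_+$. In particular $\int f\le m\#\C$.

If this process consists of a single point $x$, then $\C_+\setminus\C$ contains
the $D$-cluster of $x$ in $\{x\}\cup(\Phi\setminus U_+)$. Let $\psi(x)\le\chi$ be
the conditional mean size of that cluster. Let $I(z,v)$ be the indicator that
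$z+v-z'\notin D_+$ for all $z'\in\C\setminus\{z\}$. We obtain
\begin{equation}\label{eq:one}
\chi_+-\chi\ge\EE\Big[e^{-m\#\C}\sum_{z\in\C}\int I(z,v)\,\psi(z+v)\,\nu(dv)\Big].
\end{equation}
Dropping the exponential changes the right side by at most
$m\chi\,\EE[\#\C\,(1-e^{-m\#\C})]=o(m)$.

Consider the cluster of $x$ in an independent copy of $\Phi$. A point that is lost
when the Poisson points in $U_+$ are deleted is joined to $x$ by a self-avoiding
path containing one of them. By Mecke and BK,
$\chi-\psi(x)\le\chi\cdot(G-\delta_0)(U_+-x)$. Union bounds over the points of
$\C$, for this term and for $1-I$, give
\begin{equation}\label{eq:loss}
1-\frac{I(z,v)\psi(z+v)}{\chi}\le((G-\delta_0)*1_{D_+})(v)
+\sum_{z'\in\C\setminus\{z\}}(G*1_{D_+})(v+z-z').
\end{equation}
For distinct $z,z'\in\C$ there are $w\in\C$ and three paths, possibly trivial,
from $w$ to $0$, $z$ and $z'$, that are disjoint except at $w$. The last two are
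not both trivial. Mecke and BK give the tree-graph bound
\[
\EE\sum_{z\ne z'\in\C}\delta_{z-z'}\le\chi\,(G*G-\delta_0).
\]
Hence the right side of eqn.~(\ref{eq:loss}), summed over $z\in\C$, has mean at
most $\chi\,((G^{*3}-\delta_0)*1_{D_+})(v)\le\chi\nabla_+(v)$. Now
eqn.~(\ref{eq:one}) yields $\chi_+-\chi\ge(1-\gamma)m\chi^2-o(m)$. Since
$\chi_+\to\chi$ by eqn.~(\ref{eq:up}), this proves eqn.~(\ref{eq:low}).
\end{proof}

\begin{lem}\label{lem:tri}
Whenever $\chi(\lambda,D)<\infty$, we have, for all $v\in\R^n$,
\[
\nabla(v)\le6\,\frac{|D\cap(D+v)|}{|D|}+C\kappa_n,
\qquad\mbox{and}\qquad\frac1{|D|}\int_D\nabla\le C_0\kappa_n.
\]
\end{lem}

\begin{proof}
By scaling we may take $|D|=1$. Put $\varphi:=1_D$, so that
$\int|\hat\varphi|^3\le\kappa_n$ by eqn.~(\ref{eq:beckner}). On the interval where
$\chi$ is finite, $G_\lambda$ is locally Lipschitz in total variation, by
eqn.~(\ref{eq:up}). So $A(\lambda):=\int_D\nabla_\lambda$ is continuous and
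nondecreasing there, with $A(0)=0$. Fix $\Lambda$ in this interval with
$A(\Lambda)\le1/100$. We prove the two bounds at $\Lambda$. The second one gives
$A(\Lambda)<1/100$ for large $n$, so by continuity they hold on the whole
interval.

\medskip\noindent{\em A differential inequality.}
By Lemma \ref{lem:two}, $\omega:=1-\chi'/\chi^2$ lies in $[0,1/100]$ for almost
every $\lambda\le\Lambda$. Thus $0<1/\chi(\Lambda)\le1-0.99\Lambda$, so
$\Lambda\le2$. We use the time $t:=\int_0^\lambda\chi$, for which
\begin{equation}\label{eq:time}
\frac{dt}{d\lambda}=\chi\ge e^{0.99t},
\end{equation}
because $d\log\chi/dt=1-\omega$.

The measure $hG_\lambda*\varphi*G_{\lambda+h}-(G_{\lambda+h}-G_\lambda)$ is
nonnegative, so its Fourier transform is bounded by its mass. Dividing by $h$ and
letting $h\downarrow0$, we see that the real function $u:=\hat G_\lambda(k)$
satisfies $|u'-\hat\varphi(k)u^2|\le\omega\chi^2$ almost everywhere. Also
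$d(u/\chi)/dt=u'/\chi^2-(1-\omega)u/\chi$. Therefore $y_k:=|u|/\chi\in[0,1]$
satisfies, almost everywhere,
\begin{equation}\label{eq:ode}
\frac{dy_k}{dt}\le|\hat\varphi(k)|\,y_k^2-y_k+\frac1{50}.
\end{equation}

\medskip\noindent{\em From high frequencies to low ones.}
The set $B:=\{|\hat\varphi|>1/2\}$ is bounded, and $|B|\le8\kappa_n$. For
$k\ne0$ let $j(k)$ be the least $j\ge0$ with $2^jk\notin B$. We use three facts.
\begin{itemize}
\item[(a)] If $k\notin B$, then eqn.~(\ref{eq:ode}) gives
$y_k\le e^{-t/2}+1/25$, so $y_k\le1/2$ for $t\ge5$.
\item[(b)] For any $k$, eqn.~(\ref{eq:ode}) gives $dy_k/dt\le-1/12$ while
$1/8\le y_k\le7/8$.
\item[(c)] Since $G/\chi$ is a symmetric probability measure and
$2\cos^2\theta=1+\cos2\theta$, we have $2y_k^2\le1+y_{2k}$. So $y_{2k}\le1/2$
implies $y_k<7/8$.
\end{itemize}
By induction on $j(k)$, they give $y_k\le1/2$ for $t\ge5(j(k)+1)$. Then (b) gives
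$y_k\le1/8$ for $t\ge5(j(k)+2)$. Hence
\begin{equation}\label{eq:y}
\int_0^ty_k\le5(j(k)+2)+t/8.
\end{equation}

\medskip\noindent{\em The diagram.}
Summing eqn.~(\ref{eq:up}) over fine partitions gives
\begin{equation}\label{eq:integ}
G_\lambda\le\delta_0+\int_0^\lambda\varphi*G_\mu^{*2}\,d\mu,\qquad
G_\Lambda^{*3}\le\delta_0+3\int_0^\Lambda\varphi*G_\lambda^{*4}\,d\lambda.
\end{equation}
Iterating the first inequality, as in Gronwall's lemma, gives
\[
G_\lambda\le M_\lambda:=\sum_{i\ge0}\frac{F_\lambda^{*i}}{i!},\qquad
F_\lambda:=\int_0^\lambda\varphi*G_\mu\,d\mu,
\]
and $|\hat M_\lambda(k)|\le\exp(\int_0^ty_k)$. For $j\ge1$ the set $\{j(k)=j\}$
lies in $2^{1-j}B$. By Fourier inversion and eqn.~(\ref{eq:y}), for $n\ge30$,
\[
\varphi^{*3}*G_\lambda^{*4}\le\int|\hat\varphi|^3|\hat M_\lambda|^4
\le e^{40+t/2}\Big(\kappa_n+8\kappa_n\sum_{j\ge1}e^{20j}2^{-n(j-1)}\Big)
\le C\kappa_ne^{t/2}.
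\]
Comparison with intensity $0$ in eqn.~(\ref{eq:up}) gives
$G_\lambda-\delta_0\le\lambda\varphi*G_\lambda$, and hence
$G_\lambda^{*4}\le\delta_0+4\lambda\varphi*G_\lambda^{*4}$. With
eqns.~(\ref{eq:integ}) and (\ref{eq:time}) we get
\[
\nabla_\Lambda\le3\Lambda\varphi^{*2}
+12\Lambda\int_0^\Lambda\varphi^{*3}*G_\lambda^{*4}\,d\lambda
\le6\varphi^{*2}+C\kappa_n\int_0^\infty e^{-0.49t}\,dt.
\]
This is the first bound. The second follows because
$\int_D\varphi^{*2}=\varphi^{*3}(0)\le\kappa_n$.
\end{proof}

Apply Lemma \ref{lem:two} with $D=D_+=DK$. Below $\lambda_c(K)$ the function
$1/\chi_K$ is $|D|$-Lipschitz. By Lemma \ref{lem:tri} its derivative is almost
everywhere at most $-(1-\eta_n)|D|$. It equals $1$ at $0$ and tends to $0$ at
$\lambda_c(K)$. Theorem \ref{thm:int} follows by integration. \qed

\subsection{Proof of Theorem \ref{thm:shape}}\label{ss.shape}

Let $v_0,\dots,v_n$ be the vertices of $T$. Every $x\in\R^n$ has a unique
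expression $x=\sum_ix_iv_i$ with $\sum_ix_i=0$, and $DT$ is the unit ball of the
norm
\[
N(x):=\tfrac12\sum_i|x_i|=\sum_ix_i^+.
\]
In the next computation we normalize volume to be Lebesgue measure in any $n$ of
these $n+1$ coordinates. Then
\begin{equation}\label{eq:Z}
\int e^{-N}=n!\,|DT|=\binom{2n}n\ge\frac{4^n}{2n+1}.
\end{equation}

Let $N(v)\ge1/20$, and put $w:=nv$ and $g(s):=(1+s)e^{-s}$. The function
$r\mapsto e^{-(|r|+|r-w_i|)/4}$ has integral $4g(|w_i|/4)$ and is bounded by
$g(|w_i|/4)$. Since $g$ is log-concave and decreasing on $[0,\infty)$,
\[
|nDT\cap(nDT+w)|\le\int e^{\,n-(N(x)+N(x-w))/2}dx
\le(4e)^n\prod_{i=0}^ng\Big(\frac{|w_i|}4\Big)
\le(4e)^ng\Big(\frac1{50}\Big)^{n+1}.
\]
By eqn.~(\ref{eq:Z}) and Stirling's formula, $|nDT|\ge c(4e)^nn^{-3/2}$. As
$g(1/50)<1$, we obtain
\begin{equation}\label{eq:overlap}
|DT\cap(DT+v)|\le e^{-cn}|DT|\qquad\mbox{whenever }N(v)\ge1/20.
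\end{equation}

This applies to every $v\notin DK$. Indeed, suppose that $v\notin DK$ and
$N(v)<1/20$. Then $v+0.95\,DT\subset DT$, and half of this set lies beyond a
hyperplane through $v$ that misses $DK$. This half and its reflection in the
origin are disjoint subsets of $DT\setminus DK$ of total volume $0.95^n|DT|$,
contrary to the hypothesis.

Fix $0<\lambda<\lambda_c(T)$. The symmetric bodies $DT\cap rDK$, $1\le r\le20$,
increase continuously from $DK$ to $DT$; we parametrize them by their volume. For
two of them, $D\subset D_+$, and $v\in D_+\setminus D$, Lemma \ref{lem:tri} and
eqn.~(\ref{eq:overlap}) give
\[
\nabla_{\lambda,D_+}(v)\le\nabla_{\lambda,DT}(v)\le6e^{-cn}+C\kappa_n\le\gamma_n
\]
for a suitable $c_1$. By Lemma \ref{lem:two}, $1/\chi(\lambda,D)$ is a
$\lambda$-Lipschitz function of $|D|$ along this family, with derivative at most
$-(1-\gamma_n)\lambda$ almost everywhere. Integration proves the theorem for
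$\lambda<\lambda_c(T)$, and the endpoint follows by continuity. \qed

\subsection{Proof of Theorem \ref{thm:stab}}

We may assume that $|K|=1$, that $K$ has centroid $0$, and that
$\eps:=\eps(K)>0$. Let $p(x):=\inf\{s>0:x\in sK\}$, and let $\|\cdot\|$ be the
norm with unit ball $DK$. Since $DK\subset(n+1)K$, we have
$p\le(n+1)\|\cdot\|$. Put
\[
h:=n^{-20},\qquad\sigma:=\eps/h^2\le h.
\]
Let $X:=Z/\|Z\|$ with $Z$ uniform in $DK$. Write $X=a-b$, where $a,b\in K$ are
measurable functions of $X$.

\paragraph{Step 1: The Rogers--Shephard identity.}
The sets
\[
Q_t:=((1+t)K-ta)\cap((1+t)K-tb),\qquad t\ge0,
\]
increase with $t$, starting from $Q_0=K$. For $0\le r<1$ we have
$K\cap(K+rX)=ra+(1-r)Q_{r/(1-r)}$. As in \cite{RS}, we write
$\int|K\cap(K+x)|\,dx=1$ in polar coordinates. This gives
\[
1+\eps=\EE|Q_{R/(1-R)}|,
\]
where $R$ is independent of $X$ with density $\binom{2n}nnr^{n-1}(1-r)^n$. This
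is the law of the $n$-th smallest of $2n$ uniform variables on $[0,1]$, so
$\PP(R\ge1/2)\ge1/4$. Hence $\xi(X):=|Q_1|-1\ge0$ satisfies
\begin{equation}\label{eq:xi}
\EE[\xi(X)]\le4\eps.
\end{equation}

\paragraph{Step 2: Most supporting hyperplanes pass near $a$ or $b$.}
Let $u(y)$ be the gradient of $p$ at $y$, which exists almost everywhere. We have
$u(y)\cdot z\le p(z)$ for all $z$, so the affine function
$\ell_y(z):=1-u(y)\cdot z$ is nonnegative on $K$. Let $Y$ be independent of $X$,
with density $e^{-p}/n!$. We claim that
\begin{equation}\label{eq:support}
\PP\big(\min(\ell_Y(a),\ell_Y(b))>\sigma\big)\le9h.
\end{equation}

Condition on $X$, and put $q(y):=\max(p(y+ha),p(y+hb))-h\le p(y)$. For $s\ge h$
we have $\{q\le s\}=sQ_{h/s}\subset sQ_1$. Therefore
\[
\int\big(e^{-\max(q,h)}-e^{-\max(p,h)}\big)dy
=\int_h^\infty e^{-s}\big(|\{q\le s\}|-s^n\big)ds\le n!\,\xi(X).
\]
The integrand on the left is nonnegative. It is at least $h\sigma e^{-p}$ where
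$p\ge2h$ and $p-q>h\sigma$. Also $\PP(p(Y)<2h)\le(2h)^n/n!\le h$. Averaging over
$X$ with eqn.~(\ref{eq:xi}), we get
\begin{equation}\label{eq:pq}
\PP\big(p(Y)-q(Y)>h\sigma\big)\le h+\frac{4\eps}{h\sigma}=5h.
\end{equation}

For $z\in\{a,b\}$, convexity of $p$ gives
\[
p(y)-p(y+hz)+h\ge h\,\ell_{y+hz}(z),\qquad\ell_{y+hz}(z)\le\ell_y(z).
\]
By the first inequality and eqn.~(\ref{eq:pq}), one of the two events
$E'_z:=\{\ell_{Y+hz}(z)\le\sigma\}$ occurs with probability at least $1-5h$. By
the second, $E'_z$ contains $E_z:=\{\ell_Y(z)\le\sigma\}$. Given $X$, the density
of $Y+hz$ is at most $e^h$ times that of $Y$, because $p(z)\le1$. So
$\PP(E'_z\setminus E_z)\le e^h-1\le2h$, and eqn.~(\ref{eq:support}) follows.

\paragraph{Step 3: Selecting $n+1$ hyperplanes.}
Call $y$ {\em good} if $u(y)$ exists and
$\PP(\min(\ell_y(a),\ell_y(b))>\sigma)\le n^3h$. By Markov's inequality, $Y$ is
good with probability at least $1-9/n^3$.

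Let $w\ne0$, scaled so that $p(-w)=1$. Then $(u(Y)\cdot w)^-\le1$. Let $\Pi$ be
the $(n-1)$-volume of the orthogonal projection of $K$ along $w$, multiplied by
the Euclidean length of $w$. Chords of $K$ parallel to $w$ are at most $n+1$ times
as long as $w$, so $\Pi\ge1/(n+1)$. Integrating along lines parallel to $w$,
\[
\PP(u(Y)\cdot w<0)\ge\EE[(u(Y)\cdot w)^-]
=\frac1{n!}\int(\partial_we^{-p})^+=\frac\Pi n\ge\frac1{n(n+1)}>\frac9{n^3}.
\]
So for each $w\ne0$ some good $y$ has $u(y)\cdot w<0$. Hence $0$ lies in the
convex hull of the $u(y)$ with $y$ good. By Carath\'eodory's theorem there are
good $y_0,\dots,y_n$ and weights $\alpha_i\ge0$ of sum $1$ with
$\sum_i\alpha_iu(y_i)=0$.

The affine functions $\beta_i:=\alpha_i\ell_{y_i}$ are nonnegative on $K$ and sum
to $1$. Put $x_i:=\beta_i(x)-\beta_i(0)$ and $N(x):=\frac12\sum_i|x_i|$. Then
\begin{equation}\label{eq:N}
N(a-b)=1-\sum_i\min(\beta_i(a),\beta_i(b)).
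\end{equation}
Thus $N$ is a seminorm with $N\le\|\cdot\|$. Call $x$ {\em tight} if
$N(x)\ge(1-\sigma)\|x\|$. Since the $y_i$ are good, eqn.~(\ref{eq:N}) gives
\begin{equation}\label{eq:tight}
\PP(X\mbox{ is not tight})\le2n^4h.
\end{equation}

\paragraph{Step 4: The hyperplanes bound a simplex.}
For $t\ge1$ put $B_t:=\{N\le1\}\cap tDK$ and
\[
V(t):=|B_t|/|DK|=\EE\big[\min(t,1/N(X))^n\big].
\]
Then $V(1)=1$, and eqn.~(\ref{eq:tight}) gives
$V(1+1/n)\le(1-\sigma)^{-n}+2en^4h\le1+6n^4h$. By Brunn--Minkowski, $\log V$ is
concave, so $V(3)\le V(1+1/n)^{2n}\le1+13n^5h$.

For $t\ge3$ we use the inclusion behind Borell's lemma,
$\frac12(B_t\setminus B_3)+\frac12B_1\subset B_t\setminus B_1$. By
Brunn--Minkowski it gives $V(t)-V(3)\le(V(t)-1)^2$. So the continuous function
$V-1$ satisfies $V-1\le13n^5h+(V-1)^2$. It cannot reach $1/2$, and therefore
stays below $26n^5h$.

It follows that $\{N\le1\}$ has finite volume, so $N$ is a norm. The $\beta_i$
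are then the barycentric coordinates of a simplex $T\supset K$, with vertices
$v_0,\dots,v_n$. The notation $x_i$ and $N$ agrees with Section \ref{ss.shape},
and
\begin{equation}\label{eq:rough}
|DT|\le(1+26n^5h)|DK|\le2|DK|.
\end{equation}

If $N(v)=1$, then $DT$ contains $sv+(1-1/n)DK$ for $|s|\le1/n$. One can choose at
least $\|v\|/n$ disjoint sets of this form, each of volume at least $|DK|/4$. So
$\|v\|\le8n$, and $p\le9n^2N$. As $0\in T$, this gives $p(\pm v_i)\le9n^2$.

\paragraph{Step 5: An estimate linear in $\eps$.}
The error in eqn.~(\ref{eq:rough}) does not tend to $0$ with $\eps$. To get one
that does, we find a single pair $(a,b)$ near which $K$ has the corners of $T$ to
high accuracy.

Put $S(x):=\sum_ix_i^+v_i$ and $\sigma_1:=10n^2\sigma$. Let $x=a-b$ be tight,
with $\|x\|=1$ and $a,b\in K$. The numbers $m_i:=\min(\beta_i(a),\beta_i(b))$ are
nonnegative with sum at most $\sigma$, and
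\begin{equation}\label{eq:ab}
a-S(x)=b-S(-x)=\sum_im_iv_i,\qquad
p\Big(\pm\sum_im_iv_i\Big)\le9n^2\sigma.
\end{equation}
So $p(S(x))\le1+9n^2\sigma\le(1+\sigma_1)(1-\sigma)$. By homogeneity,
\begin{equation}\label{eq:S}
p(S(x))\le(1+\sigma_1)N(x)\qquad\mbox{for every tight }x.
\end{equation}

Let $L:=10\log n$. We claim that some $x$ has the following properties:
\begin{itemize}
\item[(a)] $x+L(v_j-v_k)$ is tight for all $j$ and $k$, including $j=k$;
\item[(b)] $|x_i|\le L-1$ for all $i$, and $N(x)>L$;
\item[(c)] $\xi(x/\|x\|)\le40\eps$.
\end{itemize}
Draw $x$ with density proportional to $e^{-N}$. Its direction is that of a
uniform point of $DT$. By eqns.~(\ref{eq:tight}) and (\ref{eq:rough}), it fails to
be tight with probability at most $27n^5h$. A shift by $L(v_j-v_k)$ changes the
density by a factor of at most $e^L=n^{10}$. So (a) fails with probability at most
$27(n+1)^2n^{15}h=o(1)$. By eqn.~(\ref{eq:Z}), each $x_i$ has density at most
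$(2n+1)e^{-|x_i|/2}/4$. Also $N(x)$ has the Gamma law of shape $n$. So (b) fails
with probability $o(1)$. By eqns.~(\ref{eq:xi}) and (\ref{eq:rough}), (c) fails
with probability at most $1/10+o(1)$. This proves the claim.

Fix such an $x$ and an index $j$. By (b), at least two coordinates of $x$ are
negative, so there is $k\ne j$ with $x_k<0$. For $x':=x+L(v_j-v_k)$ we then have
$S(x')=S(x)+s_jv_j$ and $N(x')=N(x)+s_j$ with $s_j\ge1$. Apply
eqn.~(\ref{eq:S}) to $x$ and to $x'$, for each $j$. Convexity of $p$ gives
\[
p(S(x)+sz)\le(1+\sigma_1)(N(x)+s)\qquad(0\le s\le1,\ z\in T).
\]
The same holds for $-x$, which also satisfies (a) and (b).

Let $\theta:=n^{-2}$. Since $\|x\|\le2N(x)\le(n+1)L\le n^2$, we may take
$s=\theta\|x\|$ and divide by $\|x\|$. Let $(a,b)$ be the pair attached to
$x/\|x\|$. By eqn.~(\ref{eq:ab}),
\[
\max\big(p(a+\theta z),p(b+\theta z)\big)\le1+\theta+3\sigma_1\qquad(z\in T).
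\]
Every $y\in(1-\theta)K+\theta T$ therefore satisfies $p(y+a)\le2+3\sigma_1$, so
\[
p\Big(\frac y{1+3\sigma_1}+a\Big)
\le\frac{p(y+a)+3\sigma_1}{1+3\sigma_1}\le2,
\]
and likewise with $b$. This says that
$(1-\theta)K+\theta T\subset(1+3\sigma_1)Q_1$. By Brunn--Minkowski and (c),
\[
|T|^\theta\le(1+3\sigma_1)^n(1+40\eps).
\]
Since $\sigma_1=10n^{42}\eps$, we get $\log|T|\le31n^{45}\eps$, and hence
$|T|\le1+n^{46}\eps$. \qed

\section{Concluding Remarks}\label{s.concl}

\subsection{Connections with the Shannon Regime}

Take intensities $e^{n\rho+o(n)}$, as in \cite{AB}, and convex grains with
$|K_n|=e^{nV+o(n)}$ and $|DK_n|=e^{nV'+o(n)}$. The volume fraction threshold is
$\tau_v=-V$ and the degree threshold is $\tau_d=-V'$. By \cite{GL}, the
percolation threshold $\tau_p$ equals $\tau_d$. The Brunn--Minkowski and
Rogers--Shephard inequalities give
\[
\log2\le\tau_v-\tau_p\le\log4.
\]
The left end is attained by balls, the typicality regions of white Gaussian
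noise. The right end is attained by the simplices
$\{x_i\ge0,\ \sum_ix_i\le n+n^{2/3}\}$, the typicality regions of i.i.d.\
exponential noise of mean $1$.

Many other grains, such as products of two simplices, also attain the right end,
so the thresholds do not single out the simplex. Theorem \ref{thm:main} does, in
each fixed large dimension. With Theorem \ref{thm:int}, it gives the least mean
coverage at which translates of a convex body can percolate:
\[
\min_K\lambda_c(K)|K|=\lambda_c(\Sigma)|\Sigma|
=\binom{2n}n^{-1}\Big(1+O\big((3/4)^{n/2}\big)\Big).
\]

\subsection{What Remains Open}

The constants are effective, but we have not optimized them and $n_0$ is large.
The conjecture remains open for $3\le n<n_0$. Our method needs a small triangle
diagram, so the lowest dimensions require a different idea. We also do not know
whether simplices maximize the percolation probability at every supercritical
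intensity.

\end{document}
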